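\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{deff}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}

\title{A basis theorem for free $\mathbb{Q}$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that free $\qq$-groups of finite rank are equationally Noetherian: every system of equations in finitely many unknowns is equivalent to a finite subsystem. This remains true when the equations contain arbitrarily nested roots of the unknowns, and when $\qq$ is replaced by any Noetherian domain $A$ of characteristic zero.

The reason is that every finitely generated $A$-group satisfying the universal theory of a free $A$-group is finitely presented. The proof controls an infinite tower of centralizer extensions by a single integer, the dimension of a cohomology group with coefficients in a division ring of Mal'cev--Neumann series.
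\end{abstract}

\maketitle

\section{Introduction}

This paper is about equations in \emph{$\qq$-groups}, the groups in which every element has exactly one $n$th root for each $n\geq 1$.

Baumslag \cite{Ba} constructed the free $\qq$-group $F^\qq$ from a free group $F$ by adjoining roots, then roots of the new elements, and so on. Kharlampovich and Myasnikov showed that $F^\qq$ is a union of hyperbolic groups \cite{KMhyp} and that solvability of finite systems of equations in it is decidable \cite{KMeq}. Jaikin-Zapirain \cite{JZ} proved that it is residually torsion-free nilpotent. For infinite systems, the basic question of algebraic geometry over a group \cite{BMR} is whether the group is \emph{equationally Noetherian}, meaning that every system in finitely many unknowns is equivalent to a finite subsystem. Free groups are, because they are linear \cite{Br,Guba}, and so are torsion-free hyperbolic groups \cite{Se7}. Neither result applies to $F^\qq$. Its linearity is an open problem of Kapovich (\cite[Problem F13]{BMS}, \cite[Question 1.5]{JZ}), and the Noetherian property does not pass to unions of chains, as the centralizers in an infinite direct sum of copies of $S_3$ show. To our knowledge the question has remained open for $F^\qq$, even for ordinary group equations.

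We answer it for a larger class of equations and for more general exponents. \textbf{Throughout, $A$ is a commutative Noetherian domain of characteristic zero, and $F$ is a free group of finite rank.} An \emph{$A$-group} is a group with operations $g\mapsto g^a$ for $a\in A$, subject to the axioms of Myasnikov and Remeslennikov \cite{MR} recalled in Section \ref{expsec}, and $G^A$ denotes the $A$-completion of a group $G$. An \emph{$A$-equation} may use these operations. For example, $(x^{1/2}y)^{1/3}[x,y^{1/5}]=g$ is a $\qq$-equation with coefficient $g$.

\begin{thm}\label{main}
Every system of $A$-equations in finitely many unknowns with coefficients in $F^A$ has the same solutions in $F^A$ as one of its finite subsystems. In particular, $F^\qq$ is equationally Noetherian. The same holds for $\qq$-equations over the $\qq$-completion of any limit group.
\end{thm}

There is no bound on the orders of the roots, or on the depth to which they are nested, in the equations or in the solutions. So the problem does not reduce to any one finite stage in the construction of $F^A$. We work instead with three properties that can be checked on finitely generated subgroups and are preserved by ultraproducts. Recall that a group is \emph{CSA} if its maximal abelian subgroups are malnormal.

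\begin{deff}
A group \emph{splits} if it acts on a simplicial tree without inversions, with abelian (possibly trivial) edge stabilizers, and with no fixed vertex. A group is \emph{arboreal} if it is bi-orderable and CSA, and each of its finitely generated non-abelian subgroups splits. An \emph{arboreal $A$-group} is an $A$-group which is arboreal as a group and in which $g^a=1$ implies $g=1$ or $a=0$.
\end{deff}

The groups in Theorem \ref{main} are arboreal; their orderability comes from \cite{JZ}. Most of the paper is devoted to the following statement.

\begin{thm}\label{fp}
An arboreal $A$-group which is finitely generated as an $A$-group is finitely presented as an $A$-group. If $A=\qq$, it is the $\qq$-completion of one of its finitely presented subgroups.
\end{thm}

This gives a uniform version of Theorem \ref{main}, in which exponents may be unknowns too.

\begin{thm}\label{uniform}
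Let $\Sigma$ be a system of coefficient-free equations in $x_1,\dots,x_k$ with exponents in $A[t_1,\dots,t_m]$. There is a finite $\Sigma_0\subset\Sigma$ such that, for every arboreal $A$-group $G$, the systems $\Sigma$ and $\Sigma_0$ have the same solutions $(x,t)\in G^k\times A^m$.
\end{thm}

It also extends to exponential groups the theorem of Kharlampovich--Myasnikov \cite{KMirr} and Sela \cite{Se1} that limit groups are finitely presented, which is the case $A=\zz$ of the next result.

\begin{thm}\label{limit}
Let $L$ be a finitely generated $A$-group which satisfies every universal sentence, in the language of $A$-groups, that is true in $F^A$. Then $L$ is finitely presented as an $A$-group, and each finite subset of $L$ is mapped injectively by some $A$-homomorphism $L\to F^A$.
\end{thm}

The linearity of $F^\qq$ is not decided here. It would imply the case of Theorem \ref{main} concerning ordinary equations over $F^\qq$.

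The proof of Theorem \ref{fp} attaches to each finitely generated subgroup $H$ a Betti number $\beta(H)$ over a division ring. Enlarging a centralizer cannot increase $\beta$, and when $\beta$ is unchanged the enlargement is an amalgamated product. The idea of recognizing centralizer extensions by such a dimension count is due to Jaikin-Zapirain \cite{JZ}, who applies it inside free pro-$p$ groups. To apply it inside an ultraproduct, we first prove that $H$ has a finite hierarchy of splittings. For this we use Dunwoody's tracks \cite{Du}, the resolutions of Delzant and Potyagailo \cite{DP}, and the argument with stable pairs of triangles of Louder and Touikan \cite{LT}. Those papers assume that the group is (almost) finitely presented, which we do not know in advance. The finiteness of $\beta$ replaces that assumption, in the spirit of Linnell's use of dimension in \cite{Li}.

In Section \ref{puresec}, we collect facts about trees and show that ultraproducts of arboreal groups are arboreal. In Section \ref{hiersec}, we construct the hierarchies. In Section \ref{expsec}, we return to exponential groups and prove Theorems \ref{main}--\ref{limit}. We assume familiarity with ultraproducts and with Bass--Serre theory as in \cite{DD}.

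\section{Arboreal groups}\label{puresec}

\subsection{Notation and quoted results.}

Let $\Omega$ be a nontrivial torsion-free CSA group. We call its maximal abelian subgroups \emph{points}, and write $gp$ for the conjugate $gpg^{-1}$ of a point $p$. Each nontrivial element lies in exactly one point, and the stabilizer of $p$ is $p$ itself. For $H\leq\Omega$, put $H_p=H\cap p$, and let $\PP(H)$ be the set of points with $H_p\neq1$.

A subgroup fixing a point is abelian. Hence so is any subgroup with a nontrivial abelian normal subgroup, and in particular any solvable subgroup. The action of $\Omega$ on sets of two or three points is free: if $g$ preserves such a set, then $g^6$ lies in two distinct points. The CSA property is expressed by universal sentences \cite{MR}, so it passes to subgroups and ultraproducts.

A group is \emph{freely indecomposable} if it is not a free product of two nontrivial groups. The next fact is a form of the Stallings--Swan theorem. It does not require finite generation.

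\begin{fact}[{\cite[Theorem IV.6.10]{DD}}]\label{ends}
If $H$ is torsion-free, non-cyclic and freely indecomposable, then $H^1(H,\qq[H])=0$.
\end{fact}

\begin{fact}[{\cite[Main Theorem and its first corollary]{Gui}}]\label{rips}
Let a finitely generated group act minimally by isometries on an $\rr$-tree, with no global fixed point. Suppose that tripod stabilizers are trivial, and that any arc with nontrivial stabilizer has the same stabilizer as each of its subarcs. Then either the tree is a line, or the group is a nontrivial amalgam or an HNN extension over a subgroup which is trivial or is (arc stabilizer)-by-cyclic.
\end{fact}

\subsection{Special trees.}

\begin{deff}
Let $H\leq\Omega$ be non-abelian. A \emph{special tree} for $H$ is a bipartite $H$-tree with finitely many orbits of edges and nontrivial edge stabilizers, such that
\begin{itemize}
\item the vertices of one colour form an $H$-invariant subset of $\PP(H)$;
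\item each vertex of the other colour, called a \emph{piece}, has at least two neighbours.
\end{itemize}
\end{deff}

The stabilizer $H_v$ of a piece meets two points nontrivially, so it is non-abelian. Edge stabilizers are abelian. A nontrivial element fixes at most one point, so its fixed set has diameter at most $2$.

The following is the tree of cylinders of Guirardel and Levitt \cite{GL}.

\begin{lem}\label{cyl}
If $H\leq\Omega$ is finitely generated, non-abelian and freely indecomposable, and $H$ splits, then $H$ has a special tree with no fixed vertex.
\end{lem}

\begin{proof}
Let $S$ be a minimal tree witnessing that $H$ splits. It has finitely many orbits of edges. No edge stabilizer is trivial, so the stabilizer of each edge $e$ lies in a unique point $p(e)$. The edges with a given $p(e)$ form a subtree, because the fixed trees of commuting elliptic elements meet. Call these subtrees cylinders. Two cylinders share at most one vertex, and there is more than one cylinder because $H$ fixes no point.

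Take as pieces the vertices of $S$ lying in at least two cylinders, and join such a vertex to $p(e)$ for each edge $e$ incident to it. The result is a special tree. The group $H$ fixes no piece, since it fixes no vertex of $S$.
\end{proof}

\subsection{Ultraproducts.}

The limiting argument below is the one used for acylindrical splittings in \cite{SeA}.

\begin{prop}\label{ultra}
Subgroups and ultraproducts of arboreal groups are arboreal.
\end{prop}

\begin{proof}
Only the splitting condition for ultraproducts needs proof. Let $H$ be a non-abelian subgroup of an ultraproduct of arboreal groups $\Omega_n$, generated by a finite set $S$. Choose representatives $(s_n)$ for the elements $s\in S$, and let $H_n\leq\Omega_n$ be the group generated by the $s_n$. For almost all $n$ it is non-abelian. By using a free product decomposition or Lemma \ref{cyl}, we find a tree $T_n$ witnessing that $H_n$ splits, in which nontrivial elements have fixed sets of diameter at most $2$. Choose a vertex $o_n$ minimizing $\max_{s}d(o_n,s_no_n)$, and let $\lambda_n\geq1$ be the minimum.

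If the ultralimit of $\lambda_n$ is finite, the ultralimit of $(T_n,o_n)$ is a simplicial tree witnessing that $H$ splits.

Otherwise, rescale $T_n$ by $1/\lambda_n$. The ultralimit is an $\rr$-tree on which $H$ acts with no global fixed point. Suppose that $g\neq1$ fixes an arc $[x,y]$ with $x \neq y$. In $T_n$ we have
$$d(z,g_nz)=\ell(g_n)+2d(z,C_n),$$
where $\ell$ is translation length and $C_n$ is the axis or fixed set of $g_n$. So $\ell(g_n)=o(\lambda_n)$, and $C_n$ contains all of $[x_n,y_n]$ except for a length $o(\lambda_n)$. Thus $g_n$ is hyperbolic for almost all $n$, and the fixed set of $g$ is a line, the limit of the axes.

If $h\neq1$ also fixes $[x,y]$, then $g_n$ and $h_n$ translate by $o(\lambda_n)$ along a common segment of length comparable to $\lambda_n$. Their commutator fixes a segment of length greater than $2$, so it is trivial. Hence $g_n$ and $h_n$ have the same axis, and $g$ and $h$ commute and have the same fixed line.

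Therefore arc stabilizers are abelian, and Fact \ref{rips} applies to the minimal subtree. If that subtree were a line, $H$ would be solvable and hence abelian. So $H$ is a nontrivial amalgam or an HNN extension over a solvable, hence abelian, subgroup.
\end{proof}

\section{Hierarchies}\label{hiersec}

\textbf{In this section, $\Omega$ is a nontrivial arboreal group with a fixed bi-invariant order, and $H$ is a nontrivial subgroup of $\Omega$.}

\begin{deff}
Let $\HH$ be the smallest class of subgroups of $\Omega$ which contains
\begin{itemize}
\item every abelian subgroup;
\item every free product $H_1*H_2\leq\Omega$ with $H_1,H_2\in\HH$;
\item every subgroup having a special tree whose piece stabilizers all lie in $\HH$.
\end{itemize}
\end{deff}

Our aim is Proposition \ref{hier}, which puts every finitely generated subgroup in $\HH$.

\subsection{Series and derivations.}\label{series}

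Let $D$ be the set of formal sums $\sum_{g\in\Omega}r_g\,g$ with $r_g\in\qq$ and well-ordered support. By the Mal'cev--Neumann theorem \cite{Ne}, $D$ is a division ring containing $\qq[\Omega]$. Let $D_H$ consist of the series supported in $H$. We regard $D$ as a left $H$-module and a right $D$-vector space, and put
$$\beta(H)=\dim_D H^1(H,D).$$
This is finite if $H$ is finitely generated. The inner derivations of a nontrivial subgroup form a space of dimension one, so for nontrivial $H_1,H_2$,
\begin{equation}\label{freebeta}
\beta(H_1*H_2)=\beta(H_1)+\beta(H_2)+1.
\end{equation}

A derivation $d\colon H\to D$ defines an affine action $g*x=gx+d(g)$, and $d$ is inner exactly when this action has a fixed vector. Each $g\neq1$ fixes exactly one vector, since $1-g$ is invertible. So for $p\in\PP(H)$, the abelian group $H_p$ fixes exactly one vector $f_d(p)$, and $f_d(gp)=g*f_d(p)$.

Conversely, let $f$ be a $D$-valued function on a nonempty invariant subset of $\PP(H)$ such that
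\begin{equation}\label{potential}
f(gq)-f(gp)=g\bigl(f(q)-f(p)\bigr)\quad\text{for all }g,p,q.
\end{equation}
Then $d(g)=f(gp)-gf(p)$ is independent of $p$ and is a derivation, and $f$ is a restriction of $f_d$.

Now let $T$ be a special tree for $H$, or the Bass--Serre tree of a decomposition $H=H_1*H_2$. We give each $p\in\PP(H)$ a \emph{location}.
\begin{itemize}
\item If $p$ is a vertex of the special tree $T$, its location is that vertex.
\item Otherwise, if some nontrivial element of $H_p$ is elliptic, that element fixes exactly one vertex. This vertex is then fixed by $H_p$, and is the location of $p$. In a special tree it is a piece.
\item In the remaining case $H_p$ acts freely on a line, so $H_p=\langle a\rangle$ with $a>1$. The location of $p$ is the attracting end of $a$.
\end{itemize}
Locations are equivariant because the order is bi-invariant. Distinct points are never located at the same end, as the commutator of their generators would fix a ray. Write $[p,q]$ for the geodesic between the locations of $p$ and $q$.

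We shall form sums in $D$ indexed by the vertices or edges of $[p,q]$. In each of them, far enough along a ray towards the attracting end of $a>1$, translating the index by $a$ multiplies the term on the left by $a$. Such a sum consists of finitely many terms and finitely many series
$$\sum_{n\geq0}a^nz=(1-a)^{-1}z.$$
So it is defined in $D$, and each coefficient receives only finitely many contributions.

For a piece $v$ of a special tree, define $\pi_v\colon\PP(H)\to\PP(H_v)$ as follows. If $p$ is located at $v$, then $\pi_vp=p$. Otherwise $\pi_vp$ is the neighbour of $v$ in the direction of the location of $p$. For distinct $p,q$,
\begin{equation}\label{proj}
\pi_vp\neq\pi_vq\quad\text{if and only if}\quad v\in[p,q].
\end{equation}
Thus two distinct points have distinct images under some $\pi_v$. Three points have distinct images under at most one $\pi_v$, since $v$ must be the median of their locations.

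Suppose that each piece $v$ carries a $D$-valued function $c_v$ on pairs from $\PP(H_v)$, with $c_v(x,x)=0$ and $c_{gv}(gx,gy)=gc_v(x,y)$. We call this an \emph{equivariant family}. It gives an equivariant function
\begin{equation}\label{sum}
c(p,q)=\sum_v c_v(\pi_vp,\pi_vq).
\end{equation}
We use the same formula when the $c_v$ are defined only on the pairs that occur in it.

\subsection{Groups with a hierarchy.}

\begin{lem}\label{sep}
If $H\in\HH$ and $p,q\in\PP(H)$ are distinct, there is a derivation $d\colon H\to D_H$ with $f_d(p)=0\neq f_d(q)$. All values of $f_d$ lie in $D_H$.
\end{lem}

\begin{proof}
The last sentence holds because $D_H$ is a division ring. For the first, we use induction on the definition of $\HH$. The abelian case is vacuous.

Let $H=H_1*H_2$. If $p$ and $q$ have the same location, we may conjugate and assume that both lie in $\PP(H_1)$, say. Take a suitable derivation of $H_1$ and extend it by zero on $H_2$. Otherwise, fix an oriented edge $e$ of the Bass--Serre tree. Let $f(x)$ be the sum of $\pm g$ over the edges $ge$ of $[p,x]$, with signs given by the direction of crossing. Then $f$ satisfies \eqref{potential}, takes values in $D_H$, and has $f(p)=0\neq f(q)$.

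Let $H$ have a special tree with piece stabilizers in $\HH$. Choose $v$ with $\pi_vp\neq\pi_vq$, and a derivation $d'\colon H_v\to D_{H_v}$ such that $f_{d'}$ separates these points. Put $c_v(x,y)=f_{d'}(y)-f_{d'}(x)$, and extend this to an equivariant family which is zero off the orbit of $v$. The sum \eqref{sum} satisfies $c(x,y)+c(y,z)=c(x,z)$, so $f=c(p,\cdot)$ satisfies \eqref{potential}. The term indexed by $gv$ is supported in $gH_v$. These cosets are disjoint, and the term of $c(p,q)$ indexed by $v$ is nonzero. Hence $f(q)\neq0$.
\end{proof}

\begin{lem}\label{amalgam}
Let $H\in\HH$ be finitely generated, let $p\in\PP(H)$, let $H_p\leq B\leq p$, and put $K=\langle H,B\rangle$. Then $\beta(K)\leq\beta(H)$. If equality holds, then $K=H*_{H_p}B$.
\end{lem}

\begin{proof}
In the affine action given by a derivation of $K$, the unique fixed vector of $H_p$ is fixed by $B$. So any vector fixed by $H$ is fixed by $K$, and restriction $H^1(K,D)\to H^1(H,D)$ is injective. If the dimensions agree, every derivation of $H$ extends to $K$.

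Assume this, and consider the connected graph with vertex set $K/H\sqcup K/B$ and edge set $K/H_p$. We must show that it is a tree. An embedded cycle would give a relation
$$h_1b_1\cdots h_mb_m=1,\qquad h_i\in H\setminus H_p,\quad b_i\in B,$$
in which the elements $g_i=h_1b_1\cdots h_{i-1}b_{i-1}$, $1\leq i\leq m$, lie in distinct left cosets of $H$. By Lemma \ref{sep}, there is $d\colon H\to D_H$ with $f_d(p)=0$ and $d(h_1)=f_d(h_1p)\neq0$. An extension of $d$ to $K$ vanishes on $B$, since $B$ fixes $0$. Applying it to the relation gives $\sum_i g_id(h_i)=0$. The terms have disjoint supports and the first is nonzero, a contradiction.
\end{proof}

\begin{lem}\label{pres}
If $H\in\HH$ is finitely generated, then it is finitely presented, its abelian subgroups are finitely generated, and it has finitely many conjugacy classes of non-cyclic maximal abelian subgroups.
\end{lem}

\begin{proof}
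We first prove a statement about all $H\in\HH$. The non-cyclic maximal abelian subgroups have finitely many conjugacy representatives $B_1,\dots,B_r$, and
\begin{equation}\label{relpres}
H=\bigl(B_1*\dots*B_r*F(S)\bigr)/\langle\!\langle R\rangle\!\rangle
\end{equation}
with $S$ and $R$ finite. The choice of representatives is immaterial. The statement is clear for abelian groups and passes to free products.

Suppose that it holds for the piece stabilizers of a special tree. A point with non-cyclic $H_p$ is a vertex or is located at a piece, so there are finitely many orbits of such points. Present $H$ by the quotient graph of groups. An edge $(v,p)$ has group $H_v\cap p$, which is maximal abelian in $H_v$. If this group is cyclic, the edge contributes one relation. Otherwise it is conjugate to one of the factors $B_i$ in the presentation of $H_v$. The edge relations then identify that factor with a conjugate of a subgroup of $H_p$, and we eliminate the factor together with these relations. Distinct edges of the quotient at $v$ eliminate distinct factors. What remains is a presentation of the form \eqref{relpres}.

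Now let $H$ be finitely generated. Choose finitely generated $B_i'\leq B_i$ containing all letters from $B_i$ that occur in $R$ or in fixed words for the generators. Define $H'$ by \eqref{relpres} with $B_i'$ in place of $B_i$. Each $B'_i$ embeds in $H'$, as it embeds in $H$. So $H$ is obtained from $H'$ by amalgamating each $B_i$ along $B_i'$. Since $H'\to H$ is onto, $B_i=B_i'$ for all $i$. The lemma follows.
\end{proof}

\subsection{Tight complexes.}

\begin{deff}
An \emph{$H$-complex} is a connected $H$-invariant simplicial complex $X$ of dimension $1$ or $2$, with vertices in $\PP(H)$ and finitely many orbits of simplices. Let $t(X)$ be the number of orbits of triangles.

Let $Z(X)$ be the space of antisymmetric $D$-valued functions $c$ on the oriented edges of $X$ which sum to zero around each triangle and satisfy $c(gp,gq)=gc(p,q)$. We call $X$ \emph{tight} if every $c\in Z(X)$ is a coboundary, that is, $c(p,q)=f(q)-f(p)$ for some function $f$ on the vertices, not required to be equivariant.
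\end{deff}

A group with an $H$-complex is non-abelian. It acts freely on edges and triangles, so each edge lies in at most $3t(X)$ triangles. The space $Z(X)$ is finite-dimensional. Sending $d$ to the coboundary of $f_d$ embeds $H^1(H,D)$ in $Z(X)$, and by \eqref{potential} the image consists of all coboundaries in $Z(X)$. Hence
\begin{equation}\label{tight}
\beta(H)\leq\dim_DZ(X),\quad\text{with equality if and only if $X$ is tight.}
\end{equation}

\begin{lem}\label{exist}
A non-abelian $H$ has a tight $H$-complex if and only if it is generated by finitely many abelian subgroups.
\end{lem}

\begin{proof}
A group acting on a connected graph with finite quotient is generated by finitely many vertex stabilizers and finitely many elements. This proves one direction.

Conversely, let $H$ be generated by $H_{p_1},\dots,H_{p_k}$, where the $p_i\in\PP(H)$ are distinct. The translates of the path $p_1,\dots,p_k$ form an $H$-complex. If an $H$-complex $X$ is not tight, some $c\in Z(X)$ has nonzero sum around an embedded cycle. Triangulate this cycle by diagonals from one vertex, and add the orbits of these simplices to get $X'$. Restriction $Z(X')\to Z(X)$ is injective and misses $c$. The dimension drops, so after finitely many steps we reach a tight complex.
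\end{proof}

\textbf{For the rest of this subsection, $H$ is freely indecomposable and $X$ is a tight $H$-complex.} The \emph{link} of a vertex $p$ is the graph whose vertices are the edges of $X$ at $p$, and whose edges are the triangles at $p$.

\begin{lem}\label{small}
\begin{enumerate}
\item Let $c\in Z(X)$. If $c(p,q)\equiv s(q)-s(p)$ modulo $\qq[H]$ for an equivariant map $s$ from the vertices to $D/\qq[H]$, then $c=0$.
\item Every component of every link in $X$ is infinite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $c$ as the coboundary of $f$. As $X$ is connected, we may subtract a constant so that $f\equiv s$. The derivation $d(g)=f(gp)-gf(p)$ then takes values in $\qq[H]$. It is inner by Fact \ref{ends}, so $f=f_d$ is constant.

(2) Suppose that the link of $p$ has a finite component. Let $\chi$ be the cochain equal to $1$ on the corresponding edges of $X$, oriented away from $p$, and zero on all other edges. It sums to zero around each triangle. Then
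$$c(x,y)=\sum_{g\in H}\chi(g^{-1}x,g^{-1}y)\,g$$
is a nonzero element of $Z(X)$ with values in $\qq[H]$, contrary to (1).
\end{proof}

Consider the equivalence relation on triangles generated by sharing an edge. The union of an equivalence class is a \emph{block}. By Lemma \ref{small}(2), each edge lies in a triangle, and so in exactly one block.

\begin{lem}\label{blocks}
The stabilizer $H_Y$ of a block $Y$ is finitely generated, and $Y$ is a tight $H_Y$-complex with $\beta(H_Y)\leq\beta(H)$ and $t(Y)\leq t(X)$. If $H_Y\in\HH$ for every block $Y$, then $H\in\HH$.
\end{lem}

\begin{proof}
An element taking an edge of $Y$ into $Y$ lies in $H_Y$, so $Y$ has finitely many $H_Y$-orbits of simplices, and $t(Y)\leq t(X)$. The group $H_Y$ acts freely, with finite quotient, on the connected incidence graph of the edges and triangles of $Y$. So it is finitely generated. Each vertex of $Y$ lies on infinitely many edges of $Y$ by Lemma \ref{small}(2), and therefore has nontrivial stabilizer in $H_Y$. Thus $Y$ is an $H_Y$-complex. An element of $Z(Y)$ extends to an element of $Z(X)$, equivariantly on the translates of $Y$ and by zero elsewhere. So $Y$ is tight and $\beta(H_Y)\leq\beta(H)$.

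Suppose that every $H_Y$ lies in $\HH$. It suffices to show that the connected incidence graph of the blocks and vertices of $X$ has no cycle, for it is then a special tree. Let $p_0,Y_1,p_1,\dots,Y_m,p_m=p_0$ be an embedded cycle. Lemma \ref{sep} gives an element of $Z(Y_1)$, with values in $D_{H_{Y_1}}$, whose sum along any path in $Y_1$ from $p_0$ to $p_1$ is nonzero. Extend it to $X$ as above, and sum it around a closed path which runs from $p_{i-1}$ to $p_i$ inside $Y_i$. If $Y_i=gY_1$, its contribution is supported in $gH_{Y_1}$; otherwise its contribution is zero. The blocks are distinct, so the total is nonzero. This contradicts tightness.
\end{proof}

\begin{lem}\label{push}
Let $T$ be a special tree for $H$. For each piece $v$, let $X_v$ be the complex whose simplices are the images under $\pi_v$ of the simplices of $X$. Then $X_v$ is a tight $H_v$-complex. Summing over representatives of the orbits of pieces,
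$$\sum_v\beta(H_v)=\beta(H)\qquad\text{and}\qquad\sum_vt(X_v)\leq t(X).$$
\end{lem}

\begin{proof}
The complex $X_v$ is connected and $H_v$-invariant. It is not a single vertex, since $H_v$ is non-abelian. For an edge $\{p,q\}$ of $X$, the triples $(v,\pi_vp,\pi_vq)$ with $v\in[p,q]$ lie in finitely many $H$-orbits, by periodicity along rays. Each triangle of $X$ has nondegenerate image in at most one $X_v$. So $X_v$ is an $H_v$-complex, and the inequality for $t$ holds.

Suppose that a derivation of $H$ is inner on each $H_v$. Every vertex stabilizer of $T$ then has a unique fixed vector. Adjacent vertices give the same vector because edge stabilizers are nontrivial, so this vector is fixed by $H$. Together with \eqref{tight}, this gives
$$\dim_DZ(X)=\beta(H)\leq\sum_v\beta(H_v)\leq\sum_v\dim_DZ(X_v).$$
Formula \eqref{sum} defines a $D$-linear map $\Phi\colon\bigoplus_vZ(X_v)\to Z(X)$, where elements of the direct sum are viewed as equivariant families. It remains to show that $\Phi$ is injective. Equality then holds throughout, and each $X_v$ is tight by \eqref{tight}.

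For an edge $e$ of $T$, let $X(e)$ be the graph formed by the edges $\{p,q\}$ of $X$ with $e\subset[p,q]$. A \emph{track} is a pair $(e,\tau)$, where $\tau$ is a component of $X(e)$. We claim that every track has nontrivial stabilizer in $H$.

Suppose that $(e,\tau)$ has trivial stabilizer. Give the track $g(e,\tau)$ the weight $g$, and give tracks in other orbits the weight $0$. Let $w(p,e')$ be the weight of the track over $e'$ containing $p$, or $0$ if there is none. Then $w(gp,ge')=gw(p,e')$. Orient the edges of $T$ from pieces to points, and for an edge $\{p,q\}$ of $X$ put
$$c(p,q)=\sum_{e'\subset[p,q]}\pm w(p,e')=\sum_{e'\subset[p,q]}\pm w(q,e'),$$
with signs given by the direction in which $e'$ is crossed from $p$ to $q$. This is a sum of the kind allowed in Section \ref{series}. A triangle has either no edge or two edges in $X(e')$. In the second case those edges lie in one track and cross $e'$ in opposite directions. So $c\in Z(X)$. On the edges of $\tau$, the coefficient of $1$ in $c$ is $\pm1$, so $c\neq0$.

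If $q$ is located at an end, let $s(q)\in D/\qq[H]$ be the sum of $\pm w(q,e')$ along a ray to that end. This does not depend on the ray. For other $q$, put $s(q)=0$. Then $s$ is equivariant and $c(p,q)\equiv s(q)-s(p)$. This contradicts Lemma \ref{small}(1) and proves the claim.

Now let $(c_v)$ lie in the kernel of $\Phi$. For an edge $\{p,q\}$ of $X(e)$, let $u(p,e)$ be the sum of those terms of \eqref{sum} whose pieces lie on the same side of $e$ as the location of $p$. For such a piece $v\in[p,q]$, the point $\pi_vq$ is the next vertex in the direction of $e$. So $u(p,e)$ does not depend on $q$. The full sum \eqref{sum} is $u(p,e)-u(q,e)$, and it vanishes. Hence $u$ is constant on each track. By equivariance its value there is fixed by a nontrivial element of $H$, and is therefore zero. Each term of \eqref{sum} is a difference of two partial sums, each of which is empty, is the full sum, or is some $u(p,e)$. So every term is zero, and every $c_v$ is zero.
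\end{proof}

\begin{lem}\label{cycles}
Suppose that $X$ is a single block. Partition the triangles containing an edge $\varepsilon$ into nonempty sets $S$ and $S'$. Then the link of some endpoint of $\varepsilon$ contains an embedded cycle which passes through $\varepsilon$ using one triangle of $S$ and one of $S'$.
\end{lem}

\begin{proof}
Suppose not. Let $\Gamma$ be the incidence graph of the edges and triangles of $X$. It is connected, and $H$ acts on it freely with finite quotient. Let $\Gamma_p$ be the subgraph spanned by the simplices containing $p$; it is a subdivision of the link of $p$. Let $\chi$ be the cochain on $\Gamma$ equal to $1$ on the edges leading from $\varepsilon$ to members of $S$, and zero on all other edges. Put
$$\gamma(e)=\sum_{g\in H}\chi(g^{-1}e)\,g\in\qq[H].$$
By assumption $\chi$ sums to zero around every cycle in every $\Gamma_p$, and hence so does $\gamma$.

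Thus $\gamma$ has a primitive $\phi_p$ on each $\Gamma_p$. We can arrange that $\phi_{gp}(gx)=g\phi_p(x)$. Indeed, on a component of $\Gamma_p$, the map $g\mapsto\phi_p(gx)-g\phi_p(x)$ is a derivation of the stabilizer of that component in $H_p$. This group is abelian, so the derivation is inner and can be removed by adding a constant from $D$. Do this for one pair (point, component) in each orbit, and translate.

For an edge $\eta=\{p,q\}$ of $X$, put $c(p,q)=\phi_q(\eta)-\phi_p(\eta)$. For any triangle $\sigma\supset\eta$, this equals $\phi_q(\sigma)-\phi_p(\sigma)$. So $c\in Z(X)$, and $c$ is the coboundary of some $f$. The functions $\phi_p-f(p)$ agree on overlaps, and define a primitive $\phi$ of $\gamma$ on all of $\Gamma$. After subtracting a constant, $\phi$ takes values in $\qq[H]$. By Fact \ref{ends}, after subtracting a further constant in $\qq[H]$, it is equivariant.

Let $\psi(x)$ be the coefficient of $1$ in $\phi(x)$. Then $\psi$ is a primitive of $\chi$, and it has finite support because $\Gamma$ has finite quotient. Its values on $S$ and $S'$ differ by $1$, so $\psi(\sigma)\neq0$ for some triangle $\sigma\supset\varepsilon$. Let $r$ be the vertex of $\sigma$ outside $\varepsilon$. As $\chi$ vanishes on $\Gamma_r$, the function $\psi$ is constant on the component of $\Gamma_r$ containing $\sigma$. That component is infinite by Lemma \ref{small}(2), a contradiction.
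\end{proof}

\subsection{The hierarchy terminates.}

The treatment of stable gluings in the next proof is adapted from \cite{LT}.

\begin{prop}\label{hier}
Every subgroup of $\Omega$ generated by finitely many abelian subgroups lies in $\HH$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{exist}, there are pairs $(H,X)$ with $H\notin\HH$ and $X$ a tight $H$-complex. Call such a pair \emph{minimal} if $(\beta(H),t(X))$ takes its lexicographically least value $(\beta,t)$. In a minimal pair, $H$ is freely indecomposable: otherwise its free factors would lie in $\HH$, by \eqref{freebeta} and Lemma \ref{exist}. By Lemma \ref{blocks}, some block of $X$, with its stabilizer, is again a minimal pair.

Start with a minimal pair $(H_0,X_0)$ in which $X_0$ is a single block. Given such a pair $(H_j,X_j)$, the group $H_j$ is finitely generated. Since $\Omega$ is arboreal, Lemma \ref{cyl} gives it a special tree $T_j$ with no fixed vertex. Some piece $v$ has stabilizer outside $\HH$. By Lemma \ref{push}, this stabilizer and $(X_j)_v$ form a minimal pair. Choose a block $X_{j+1}$ of $(X_j)_v$, with stabilizer $H_{j+1}$, which is also minimal. This defines an infinite sequence.

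The number of orbits of triangles is always $t$, and the actions on triangles are free. So every triangle $\sigma$ of $X_j$ has a piece $m(\sigma)$ at which its image is nondegenerate, and the map $\sigma\mapsto(m(\sigma),\pi_{m(\sigma)}\sigma)$ is injective. Moreover, its image is the set of triangles in the disjoint union of the $H_j$-translates of $X_{j+1}$. Put
$$Y_j=H_0\times_{H_j}X_j,$$
a disjoint union of copies of $X_j$ indexed by $H_0/H_j$. The maps just described identify, $H_0$-equivariantly, the triangles of all the $Y_j$, together with their corners and sides. Here a \emph{side} is a triangle with a chosen edge.

Two sides are \emph{glued at level $j$} if they lie on the same edge of $Y_j$. They are \emph{stably glued} if they are glued at all sufficiently large levels. Stable gluing is an invariant equivalence relation with classes of size at most $3t$, so there are finitely many orbits of stably glued pairs. Choose $J$ such that every stably glued pair is glued at every level $j\geq J$.

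\smallskip
\emph{Claim. If $j\geq J$, the gluings between consecutive triangles of an embedded cycle in a link of $Y_j$ are stable.}

We use induction on the length $n$ of the cycle, for all $j\geq J$ at once. It suffices to show that the same triangles, with the same gluings, form an embedded cycle in a link of $Y_{j+1}$, since this can then be repeated. After translating, the cycle lies in $X_j$ and consists of triangles $\sigma_i=\{p,q_{i-1},q_i\}$, with indices modulo $n$.

Among the pieces $m(\sigma_i)$, choose one, $v$, nearest to the location of $p$. If that location is an end, nearness is measured by a Busemann function. Then $v\in[p,q_i]$ for every $i$. Indeed, this holds for some $i$. If it holds for $i$, then $m(\sigma_{i+1})$ also lies on $[p,q_i]$ and is no nearer to $p$. So $v$ lies between the location of $p$ and $m(\sigma_{i+1})$, and hence on $[p,q_{i+1}]$.

By \eqref{proj}, $\pi_vq_i\neq\pi_vp$ for all $i$. Thus either $m(\sigma_i)=v$ or $\pi_vq_{i-1}=\pi_vq_i$. The images of the triangles with $m(\sigma_i)=v$, in cyclic order, therefore form a nonempty closed walk with no repeated edge in the link of $\pi_vp$. This walk lies in one block, and so in $Y_{j+1}$. It contains an embedded cycle.

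If that cycle were shorter than $n$, its gluings would be stable by induction, and so would already hold at level $j$. A nonempty proper subset of the $\sigma_i$ would then form a closed walk, with no repeated edge, in the link of $p$. This is impossible, because the original cycle is embedded. So the new cycle has length $n$ and is the whole walk. The claim is proved.

\smallskip
By the claim and Lemma \ref{cycles}, all sides on any edge of $X_J$ belong to one stable class. Triangles of $X_J$ sharing an edge are therefore still glued at level $J+1$, so they have the same piece $m(\sigma)$. Since $X_J$ is a single block, $m$ is constant. Its value is a vertex of $T_J$ fixed by $H_J$, a contradiction.
\end{proof}

\section{Exponential groups}\label{expsec}

\subsection{Preliminaries on $A$-groups.}

An \emph{$A$-group} \cite{MR} is a group with operations $g\mapsto g^a$, for $a\in A$, such that
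$$g^0=1,\quad g^1=g,\quad 1^a=1,\quad g^{a+b}=g^ag^b,\quad (g^a)^b=g^{ab},\quad (hgh^{-1})^a=hg^ah^{-1},$$
and $(gh)^a=g^ah^a$ whenever $g$ and $h$ commute. These axioms define a quasivariety, so $A$-groups can be given by generators and relations. Pairwise commuting elements generate an abelian $A$-subgroup, which is an $A$-module. The \emph{$A$-completion} $G^A$ is the universal $A$-group receiving a homomorphism from $G$, and $F^A$ is the free $A$-group on a basis of $F$. For $A=\qq$, the $A$-groups are the groups with unique roots.

A \emph{centralizer extension} of $G$ is an amalgam $G*_CB$, where $C$ is maximal abelian in $G$ and $B\geq C$ is torsion-free abelian.

\begin{fact}[\cite{MR}]\label{MR}
If $G$ is torsion-free and CSA, then $G^A$ is the union of a continuous well-ordered chain $(G_\alpha)$ of torsion-free CSA groups, in which $G_0=G$ and each $G_{\alpha+1}$ is a centralizer extension of $G_\alpha$. The centralizer of a nontrivial element of $F^A$ is a free $A$-module of rank one.
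\end{fact}

A \emph{finite tower} is a group obtained from $F$ by finitely many centralizer extensions in which the groups $B$ are finitely generated.

\begin{fact}[{\cite[Theorem 1.2, the remarks after it, and Theorem 1.4]{JZ}}]\label{JZ}
A finite tower has finitely generated abelian subgroups, and embeds in the pro-$p$ completion of $F$ for all large primes $p$. The $\qq$-completion of a limit group is residually torsion-free nilpotent.
\end{fact}

\begin{prop}\label{examples}
$F^A$ is an arboreal $A$-group. If $G$ is a limit group, then $G^\qq$ is an arboreal $\qq$-group.
\end{prop}

\begin{proof}
Free groups are arboreal. A limit group embeds in an ultrapower of a free group, so it is arboreal by Proposition \ref{ultra}. In both cases, take the chain $(G_\alpha)$ of Fact \ref{MR}. Its union is CSA. The condition on $g^a=1$ follows from the same fact for $F^A$, and is automatic when $A=\qq$.

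Let $H$ be a finitely generated non-abelian subgroup, and take the least $\alpha$ such that $G_\alpha$ contains a conjugate of $H$. If $\alpha=0$, then $H$ splits. Otherwise $\alpha$ is a successor, and that conjugate fixes no vertex of the Bass--Serre tree of the last extension. So again $H$ splits.

It remains to prove bi-orderability, which can be checked on finitely generated subgroups. Residually torsion-free nilpotent groups, including free pro-$p$ groups of finite rank, are bi-orderable. By Fact \ref{JZ}, we need only show that each finite subset of $F^A$ lies in a subgroup which is a finite tower.

We use induction along the chain. A finite subset of $G_{\alpha+1}=G_\alpha*_CB$ lies in some $\langle H,B_0\rangle$, where $B_0\leq B$ is finitely generated and $H\leq G_\alpha$ is a finite tower. We may take $H$ to contain $B_0\cap C$ and a nontrivial element of $C$. Then $C_1=H\cap C$ is maximal abelian in $H$, and $B_1=B_0C_1$ is finitely generated with $B_1\cap C=C_1$. By normal forms, $\langle H,B_1\rangle=H*_{C_1}B_1$, which is a finite tower.
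\end{proof}

\subsection{Finite presentations.}

\begin{proof}[Proof of Theorem \ref{fp}]
Let $L$ be a nontrivial arboreal $A$-group with a finite set $S$ of $A$-generators. We apply Section \ref{hiersec} with $\Omega=L$. The points are now $A$-modules. By Proposition \ref{hier}, Lemmas \ref{amalgam} and \ref{pres} apply to every finitely generated ordinary subgroup of $L$. Among such subgroups containing $S$, choose $H$ with $\beta(H)$ least.

A \emph{step} replaces a finitely generated subgroup $K$ by $\langle K,B\rangle$, where $p\in\PP(K)$ and $B$ is a finitely generated group lying between $K_p$ and its $A$-span. Let $\EE$ be the set of subgroups reached from $H$ in finitely many steps. By Lemma \ref{amalgam} and the choice of $H$, all members of $\EE$ have the same $\beta$. Hence every step from $K\in\EE$ satisfies
\begin{equation}\label{step}
\langle K,B\rangle=K*_{K_p}B.
\end{equation}
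The family $\EE$ is directed, because a step from $K$ using $B$ can be repeated from any larger $K'\in\EE$ using $BK'_p$. Its union contains $S$ and is closed under exponentiation, so it is $L$.

Let $M$ be any $A$-group, and let $K\leq L$. Call a group homomorphism $\psi\colon K\to M$ \emph{linear} if, for pairwise commuting $g_1,\dots,g_r\in K$ and $a_1,\dots,a_r\in A$,
\begin{equation}\label{linear}
g_1^{a_1}\cdots g_r^{a_r}=1\quad\Longrightarrow\quad\psi(g_1)^{a_1}\cdots\psi(g_r)^{a_r}=1.
\end{equation}
This condition is invariant under conjugation in $K$. It holds automatically for tuples in a cyclic subgroup of $K$: if $g_i=w^{n_i}$ with $w\neq1$, the hypothesis says that $\sum n_ia_i=0$.

We show that a linear $\psi\colon K\to M$, with $K\in\EE$, has exactly one linear extension across a step. By \eqref{linear}, the restriction of $\psi$ to $K_p$ extends to an $A$-linear map on the $A$-span of $K_p$. Any linear extension of $\psi$ must agree with this map on $B$, and by \eqref{step} this prescription does define a homomorphism.

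To see that it is linear, note that $K_p$ is malnormal in $K$. So nontrivial elements have bounded fixed sets in the Bass--Serre tree of \eqref{step}. A non-cyclic abelian subgroup cannot act freely on a tree, so it contains a nontrivial elliptic element. It preserves the bounded fixed set of that element, and therefore fixes a vertex. Thus every abelian subgroup is cyclic or is conjugate into $K$ or $B$, and \eqref{linear} holds in each case.

Consequently a linear $\psi\colon H\to M$ has a unique linear extension to each member of $\EE$. By uniqueness these extensions are compatible, and they define a linear map $\psi\colon L\to M$. Applying \eqref{linear} to the commuting elements $g$ and $g^a$, with exponents $a$ and $-1$, shows that $\psi(g^a)=\psi(g)^a$. So restriction is a bijection from the $A$-homomorphisms $L\to M$ to the linear homomorphisms $H\to M$.

By Lemma \ref{pres}, $H$ is finitely presented and has finitely many conjugacy classes of non-cyclic maximal abelian subgroups, all finitely generated. For one subgroup in each class, choose a basis $b_1,\dots,b_r$. Since $A$ is Noetherian, the module
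$$\{(a_1,\dots,a_r)\in A^r : b_1^{a_1}\cdots b_r^{a_r}=1\}$$
is finitely generated. A homomorphism from $H$ is linear exactly when it respects the relations given by generators of these modules. Adding these finitely many relations to a finite presentation of $H$ gives a presentation of $L$ as an $A$-group.

If $A=\qq$, every homomorphism $H\to M$ is linear, as one sees by clearing denominators and using uniqueness of roots in $M$. So $L=H^\qq$.
\end{proof}

\subsection{Equations.}

\begin{proof}[Proof of Theorem \ref{uniform}]
Suppose that no finite subsystem works. Choose recursively equations $e_1,e_2,\ldots$ of $\Sigma$, arboreal $A$-groups $G_n$, and tuples $(g_n,\tau_n)\in G_n^k\times A^m$ which satisfy $e_1,\dots,e_n$ but not $e_{n+1}$. Fix a nonprincipal ultrafilter. Let $G^*$ be the ultraproduct of the $G_n$, and let $A^*$ be the ultrapower of $A$. Then $G^*$ is an $A^*$-group, and the class $(g,\tau)$ of $(g_n,\tau_n)$ satisfies every $e_i$.

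The subring $A'=A[\tau]$ of $A^*$ is a Noetherian domain of characteristic zero. By Proposition \ref{ultra} and \L o\'s's theorem, the $A'$-subgroup $L$ of $G^*$ generated by the tuple $g$ is an arboreal $A'$-group. By Theorem \ref{fp}, applied to $A'$, it has a finite presentation. We may take this presentation on the generating tuple $g$.

The kernel of $A[t]\to A'$ is finitely generated. So for almost all $n$, evaluation at $\tau_n$ factors through a ring homomorphism $A'\to A$, which makes $G_n$ an $A'$-group. For almost all $n$, the tuple $g_n$ satisfies the finitely many defining relations of $L$ in this $A'$-group. For such $n$, there is an $A'$-homomorphism $L\to G_n$ sending $g$ to $g_n$. Then $(g_n,\tau_n)$ satisfies every $e_i$, including $e_{n+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of the groups in question is finitely generated as an $A$-group, with $A=\qq$ in the case of a limit group, and is arboreal by Proposition \ref{examples}. Write the coefficients as terms in a fixed finite generating tuple, and replace that tuple by new unknowns. Apply Theorem \ref{uniform} with $m=0$, and substitute the generators back.
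\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
The hypothesis implies that $L$ embeds, as an $A$-group, in an ultrapower of $F^A$. By Propositions \ref{examples} and \ref{ultra} it is an arboreal $A$-group, so it is finitely presented by Theorem \ref{fp}. Given a finite subset of $L$, write its elements as terms in the generators. The defining relations of $L$, together with the inequations saying that these elements are distinct, form a finite system with a solution in the ultrapower. It therefore has a solution in $F^A$, and this solution defines the required homomorphism.
\end{proof}

\end{document}
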